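\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ex}{\lfloor d^2/2\rfloor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{algorithm}{Algorithm}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Densest and Locally Densest Lattice Packings of $d$--Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For fixed $d\ge 3$ we compute a densest lattice packing of an arbitrary centrally symmetric $d$-polytope with $n$ facets in $O(n^{\ex})$ operations. We show that $n^{\ex}$ is the exact order of the maximal number of isolated locally densest lattice packings of such a polytope. Under the Exponential Time Hypothesis, the exponent of any algorithm has to grow quadratically with $d$.
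\end{abstract}

\section{Introduction}

We work in $\R^d$ with inner product $\ip{\cdot}{\cdot}$, unit vectors $e^i$ and maximum norm $|\cdot|_\infty$. The symbols $\inte$, $\relint$, $\bd$, $\conv$, $\aff$ and $\vol$ have their usual meaning. The dimension $d\geq3$ is fixed, and constants in $O$, $\Omega$, $\Theta$ may depend on it. The letter $P$ always stands for a $d$-polytope with $P=-P$, and $\|\cdot\|$ is the norm with unit ball $P$.

A lattice $\Lambda=B\Z^d$ is \emph{admissible} if $\Lambda\cap\inte P=\{0\}$. The least determinant $\Delta(P)$ of an admissible lattice is the critical determinant, and the admissible lattices attaining it are \emph{critical}. We call an admissible lattice \emph{locally critical} if no admissible lattice near it has smaller determinant, and \emph{isolated} if all other admissible lattices near it have larger determinant. Multiplied by $2$, these are the densest and the locally densest packing lattices of $P$, and the lattice packing density is $\vol(P)/(2^d\Delta(P))$. An arbitrary polytope $K$ has the same packing lattices as $P=\frac12(K-K)$. Our results therefore apply to $K$, with $n$ counting the facets of $K-K$.

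In the plane, {\rm Mount} and {\rm Silverman} \cite{MS} find a densest lattice packing in linear time. In 3-space, {\rm Betke} and {\rm Henk} \cite{BH} turned {\rm Minkowski}'s description of critical lattices \cite{Min} into an algorithm, and used it to settle all regular and Archimedean solids. Their algorithm selects six or seven facets and determines the local minima of the determinant belonging to each selection. This gives $O(n^7)$ cases. For polytopes which tend to a ball and have facets of uniform shape, they reduce the number to $O(n^{3/2})$ \cite[Theorem 3.1]{BH}. They leave open a non-trivial worst case analysis and an extension to $d\geq4$.

{\rm Minkowski}'s cases have since been used numerically for superballs \cite{DV}, and the classification of lattice crosspolytopes on which they rest has been continued \cite{WXZ}. We know of no better worst case bound for $d=3$, and of no published bound for $d\ge 4$. For algorithms for the ball see \cite{SV}, and for the local theory of general bodies see \cite{Gr}.

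Here we address both questions. We prove the following for every $d\ge3$ and without any hypothesis on the shape of $P$.
\begin{itemize}
\item A critical lattice, together with a list containing all isolated locally critical lattices, can be computed in $O(n^{\ex})$ operations (Theorem \ref{thm:alg}). In 3-space this is $O(n^4)$.
\item Let $\mu_d(n)$ be the maximal number of isolated locally critical lattices of a polytope $P$ with at most $n$ facets. Then $\mu_d(n)=\Theta(n^{\ex})$ (Theorem \ref{thm:count}).
\end{itemize}
So the running time is optimal among methods that pass through all local optima. A method aiming only at the global optimum might be faster. However, under the Exponential Time Hypothesis its exponent is still at least $cd^2$ for large $d$ (Theorem \ref{thm:eth}).

Section 2 contains the algorithm. It needs no classification of contact points, and combines standard tools with the upper bound theorem in the space of bases. The underlying face count is an instance of the bound of {\rm Aronov} et al.\ \cite{Ar} for arrangements of polyhedra. The main work is the lower bound for $\mu_d(n)$, which is reduced to linear algebra in section 3 and completed in section 4. Its idea, to let one family of facets run through a zigzag produced by other families, is related to the deformed products of {\rm Amenta} and {\rm Ziegler} \cite{AZ}. Section 5 contains the hardness result.

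\section{Finding the locally critical lattices}

Let $P=\{x:\ip{a}{x}\le1,\ a\in{\cal A}\}$ be given by its $n$ facets. We count arithmetic operations and comparisons of real numbers. Points which are algebraic of bounded degree over the input are represented as in \cite{BPR}.

Put $L=2(2d^2)^d$, and let $Z$ contain one vector from each pair $\pm z\in\Z^d$ with $0<|z|_\infty\le L$. We consider the compact set
\[
{\cal B}=\{B\in\R^{d\times d}: \|Be^i\|\le d\ \ (1\le i\le d),\quad \|Bz\|\ge1\ \ (z\in Z)\}.
\]

\begin{lemma}\label{lem:finite}
Every $B\in{\cal B}$ is a basis of an admissible lattice, and every locally critical lattice has a basis in ${\cal B}$.
\end{lemma}
\begin{proof}
Let $B\in{\cal B}$ and $|x|_\infty=1$. By Dirichlet's theorem there are an integer $1\le m\le L/2$ and $z\in\Z^d$ with $|mx-z|_\infty\le1/(2d^2)$. Then $|z|_\infty=m$, so $\|Bz\|\ge1$, while $\|B(mx-z)\|\le1/2$. Hence $\|Bx\|\ge1/L$. Thus $B$ is regular, and $\|Bz\|>1$ whenever $|z|_\infty>L$.

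Let $\Lambda$ be locally critical. Then $\Lambda\cap\bd P$ spans $\R^d$, for otherwise we could compress $\Lambda$ slightly towards a hyperplane containing this set. A lattice with $d$ independent vectors of norm $1$ has a basis of vectors of norm at most $\max\{1,d/2\}$ \cite[Ch.~V]{Ca}.
\end{proof}

Order the matrices lexicographically by $(|\det B|,B_{11},\dots,B_{dd})$. A point of an affine subspace $A\subset\R^{d\times d}$ is \emph{special} if it is the least element of one of its neighbourhoods in $A$.

\begin{lemma}\label{lem:special}
An affine subspace has $O(1)$ special points. They can be computed from $O(1)$ defining equations in $O(1)$ operations.
\end{lemma}
\begin{proof}
Each special point is the least element of $A$ in some rational ball, so there are only countably many. They are described by a first order formula whose size depends only on $d$. Hence they form a countable semialgebraic set of bounded complexity. Such a set is finite and of bounded size, and quantifier elimination computes it \cite{BPR}.
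\end{proof}

For $S\subset Z$ let
\[
Q_S=\{B\in\R^{d\times d}: Be^i\in dP\ \ (1\le i\le d),\quad Bz\in P\ \ (z\in S)\}.
\]
This is a polytope of dimension $d^2$. Its facets lie in the $O(n)$ hyperplanes $H(z,a)=\{B:\ip{a}{Bz}=1\}$, where $a\in\cal A$ and $z\in Z\cup\{e^1/d,\dots,e^d/d\}$. We number these hyperplanes once and for all.

The \emph{label} of a face $F$ of $Q_S$ is the lexicographically first maximal independent family of facet hyperplanes of $Q_S$ containing $F$. It determines $\aff F$. We say that $z\in S$ is \emph{slack} on $F$ if no $H(z,a)$ contains $F$. Equivalently, $\|Bz\|<1$ for $B\in\relint F$.

\begin{algorithm}\label{alg}\hfill\par\noindent
{\rm Input:} The facets of $P$.\qquad {\rm Output:} A critical lattice of $P$.
\begin{enumerate}
\item[{\rm A1.}] For each $S\subset Z$ compute the face lattice of $Q_S$, and for each face its label and its slack vectors.
\item[{\rm A2.}] For each face $F$ of $Q_S$, with label $\sigma$, list the special points of $\aff F$ in increasing order. If the $i$-th one lies in $\relint F$, store it in a record named $(S,\sigma,i)$.
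\item[{\rm A3.}] Accept the record $(S,\sigma,i)$ unless, for some $z\in Z$, there is a record $(S\cup\{z\},\sigma,i)$ on whose face $z$ is slack.
\item[{\rm A4.}] Return an accepted matrix with least $|\det B|$.
\end{enumerate}
\end{algorithm}

\begin{theorem}\label{thm:alg}
Algorithm {\rm\ref{alg}} finds a critical lattice in $O(n^{\ex})$ operations. The accepted matrices are bases of admissible lattices, and every isolated locally critical lattice occurs among them.
\end{theorem}
\begin{proof}
Let $B$ be the matrix of a record $(S,\sigma,i)$ and let $z\in Z$. If $\|Bz\|<1$, then $Q_S$ and $Q_{S\cup\{z\}}$ coincide near $B$. So the record $(S\cup\{z\},\sigma,i)$ exists, and $z$ is slack on its face. Conversely, such a record holds the same matrix $B$ and shows $\|Bz\|<1$. Hence $B$ is accepted if and only if $B\in\cal B$.

Now let $B\in\cal B$ be the least element of $\cal B$, or a basis of an isolated locally critical lattice. Put $S=\{z\in Z:\|Bz\|=1\}$, and let $F$ be the face of $Q_S$ with $B\in\relint F$. No $z\in S$ is slack on $F$, so a neighbourhood of $B$ in $\aff F$ lies in $\cal B$. Therefore $B$ is special and is accepted. With Lemma \ref{lem:finite} this proves correctness.

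There are $O(1)$ sets $S$. The Hasse diagram of the face lattice of a $d^2$-polytope given by $O(n)$ inequalities has size $O(n^{\ex})$ and can be computed in this time \cite{McM,Ch,Se}. The label of a facet is its hyperplane. The label of a smaller face is obtained greedily from the labels of the faces covering it, at constant cost per edge of the diagram.

To find the slack vectors, we determine for each $z\in S$ and $a\in\cal A$ the face $Q_S\cap H(z,a)$. If it is not empty, $O(1)$ linear programs give a relatively interior point, and thus the label, in time $O(n)$ \cite{Me}. We mark these faces with $z$ and pass the marks down the diagram. The linear programs cost $O(n^2)$ in total.

In step A2 we use Lemma \ref{lem:special} and test one inequality for each facet of $F$. Finally, names of records are tuples of $O(1)$ integers of size $O(n)$, so step A3 takes linear time by radix sorting.
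\end{proof}

\noindent\textbf{Remark.} The constants are very large, and we make no claim about practical performance. In the worst case, however, the algorithm of \cite{BH} does examine $\Omega(n^7)$ selections. Indeed, the $14$ nonzero points of $\pm\{0,1\}^3$ are in convex position, so each can be made a vertex of $P$ lying in $\Omega(n)$ facets. Every selection of such facets for the seven points of $\{0,1\}^3\setminus\{0\}$ passes the tests of \cite[section 3]{BH}.

\section{Sufficient conditions for many local minima}

Let $S\subset\Z^d$ be finite with $S\cap(-S)=\emptyset$, let $a^z\in\R^d$ for $z\in S$, and let $B$ be a regular matrix. For $X\in\R^{d\times d}$ put
\[
y_z(X)=\ip{a^z}{Xz},\qquad q(X)=-\tr\big((B^{-1}X)^2\big),\qquad T=\bigcap_{z\in S}\ker y_z .
\]
We call these data a \emph{frame} if the following conditions hold.
\begin{enumerate}
\item[(F1)] The only integral points of $\conv(\pm S)$ are $0$ and the points of $\pm S$.
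\item[(F2)] $\ip{a^z}{B(z'-z)}<0$ for all $z\in S$ and $z'\in\pm S\setminus\{z\}$.
\item[(F3)] $B^{-1}=\sum_{z\in S}z\,(a^z)^\intercal$.
\item[(F4)] The $y_z$ are linearly independent, and $q$ is positive definite on $T$.
\end{enumerate}
Here (F3) is the analogue of {\rm Voronoi}'s eutaxy condition. A frame describes one locally critical lattice of a polytope which has a facet with normal $a^z$ through $Bz$. We shall break each of these facets into $N$ pieces.

Let $k=\dim T$ and $r\le k$. A \emph{triangular system} of type $(k,r)$ consists of a partition
\[
S=G_0\cup G_1\cup\dots\cup G_k\cup\{\zeta^1,\dots,\zeta^r\},\qquad G_1,\dots,G_k\ne\emptyset,
\]
and linear forms $\ell_1,\dots,\ell_r$ on $\R^S$ with the following property. For each $i\le r$ there are $p^i,s^i\in\R^S$, supported on $G_i$, such that $p^i$ is positive on $G_i$ and
\begin{equation}\label{tri}
\ell_j(p^i)=0\ \ (j\ge i),\qquad \ell_j(s^i)=0\ \ (j>i),\qquad \ell_i(s^i)\ne0 .
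\end{equation}
This property is not affected by positive rescalings of the coordinates. For $G_i=\{z,z'\}$ it holds if $y_z,y_{z'}$ occur in $\ell_i$ with opposite signs and do not occur in $\ell_j$ for $j>i$.

Let $\xi_z$, $z\in G_0\cup\dots\cup G_k$, be linear forms on $T$. For every $z\in S$ let $\varphi_z:\R\to\R$ be a maximum of at most $N$ affine functions, its \emph{pieces}. We study the following model problem for $(t,y)\in T\times\R^S$:
\begin{equation}\label{model}
\begin{aligned}
\text{minimize}\quad&\tfrac12q(t)+\textstyle\sum_{z\in S}y_z\\
\text{subject to}\quad&y_z+\varphi_z(\xi_z(t))\ge0&&(z\in G_0\cup\dots\cup G_k),\\
&y_{\zeta^j}+\varphi_{\zeta^j}(\ell_j(y))\ge0&&(1\le j\le r).
\end{aligned}
\end{equation}
A point is \emph{regular} if
\begin{itemize}
\item all constraints hold with equality, and exactly one piece of each $\varphi_z$ is active;
\item the linear equations given by the active pieces determine $y$ as a function of $t$;
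\item the Lagrange condition holds with positive multipliers.
\end{itemize}
Since $q$ is positive definite on $T$, the second order sufficient condition holds at a regular point, and the Lagrange system is nonsingular. By the implicit function theorem, a regular point persists as a strict local minimum under small smooth perturbations of the objective and the pieces. In particular it persists as a regular point under small changes of $q$, $\xi_z$ and $\ell_j$.

\begin{lemma}\label{lem:model}
Let a triangular system be given. Suppose that $q(t)=t_1^2+\dots+t_k^2$ and $\xi_z=t_i$ for $z\in G_i$, $1\le i\le k$. Then for every $N$ the $\varphi_z$ can be chosen such that \eqref{model} has at least $N^{k+r}$ regular points. The slopes of the $\varphi_{\zeta^j}$ can be taken arbitrarily small.
\end{lemma}
\begin{proof}
For $i>r$ let $s^i=0$, and let $p^i$ be any positive vector on $G_i$. We scale all $p^i$ to have coordinate sum $1$. After subtracting a multiple of $p^i$ from $s^i$ and scaling, we may assume that $s^i$ has coordinate sum $0$ and $|s^i_z|<p^i_z/2$ on $G_i$.

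For large $R$ put $h_i=R^{3^{r-i}}$ if $i\le r$ and $h_i=1$ if $i>r$. As $R\to\infty$ we have
\begin{equation}\label{scales}
h_j\to\infty\quad\text{and}\quad h_i^2/h_j\to0\qquad(j\le r,\ i>j).
\end{equation}
Let $c_j=-\ell_j(s^j)$, let $\varphi_z=0$ on $G_0$, and with $m,\nu$ ranging over $\{1,\dots,N\}$ define
\begin{align*}
\varphi_z(u)&=\max_m\Big\{p^i_z\big(h_imu-\tfrac12h_i^2m^2\big)+s^i_zh_i(u-h_im)\Big\}\qquad(z\in G_i),\\
\varphi_{\zeta^j}(u)&=\max_\nu\Big\{\nu\frac{u}{c_jh_j}-\tfrac12\nu^2\Big\}.
\end{align*}
At $u=h_im$, piece $m$ of $\varphi_z$ exceeds piece $m'\neq m$ by
\[
h_i^2\big(\tfrac12p^i_z(m-m')^2-s^i_z(m-m')\big)>0 .
\]
So piece $m$ alone is active when $u/h_i$ is close to $m$. Likewise piece $\nu$ of $\varphi_{\zeta^j}$ alone is active when $u/(c_jh_j)$ is close to $\nu$.

Fix $m_1,\dots,m_k,\nu_1,\dots,\nu_r$. Consider the linear equations given by piece $m_i$ on $G_i$ and piece $\nu_j$ for $\zeta^j$. Write $t_i=h_im_i+x_i$ and $v_j=\ell_j(y)/(c_jh_j)$. The equations say that $y=0$ on $G_0$ and
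\[
y|_{G_i}=-\big(\tfrac12h_i^2m_i^2+h_im_ix_i\big)p^i-h_ix_is^i,\qquad y_{\zeta^j}=\tfrac12\nu_j^2-\nu_jv_j .
\]
By \eqref{tri}, the groups $G_i$ with $i<j$ contribute nothing to $v_j$, and $G_j$ contributes $x_j$. By \eqref{scales}, the remaining contribution is an affine function of $(x,v)$ whose coefficients tend to $0$. So for large $R$ the equations determine $y$, and $v$ is an affine function of $x$ tending to $(x_1,\dots,x_r)$.

On the solution space the objective equals $\frac12\sum x_i^2-\sum\nu_jv_j$ plus a constant. At its minimum, therefore, $x\to(\nu_1,\dots,\nu_r,0,\dots,0)$. Hence $t_i/h_i\to m_i$ and $v_j\to\nu_j$, and exactly the chosen pieces are active. The slopes of the $\varphi_{\zeta^j}$ tend to $0$. So the Jacobian of the constraints with respect to $y$ tends to the identity, and all multipliers tend to $1$. Thus each of the $N^{k+r}$ choices gives its own regular point.
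\end{proof}

A linear form on $\R^{d\times d}$, or on $T$, is \emph{visible from} $z$ if it can be written as $X\mapsto\ip{b}{Xz}$ with $b\in\R^d$.

\begin{lemma}\label{lem:transfer}
Let a frame, a problem \eqref{model} and vectors $b^z$, $z\in S$, be given. Suppose that
\begin{enumerate}
\item[{\rm i)}] $\xi_z(X)=\ip{b^z}{Xz}$ on $T$ for $z\in G_0\cup\dots\cup G_k$;
\item[{\rm ii)}] $\ell_j(y(X))=\ip{b^z}{Xz}$ on $\R^{d\times d}$ for $z=\zeta^j$;
\item[{\rm iii)}] for $z=\zeta^j$ and every slope $\kappa$ of $\varphi_z$, condition {\rm(F2)} holds with $a^z+\kappa b^z$ in place of $a^z$.
\end{enumerate}
Then some $P$ has at least as many isolated locally critical lattices as \eqref{model} has regular points, and has at most $2N|S|$ facets more than $\conv(\pm S)$.
\end{lemma}
\begin{proof}
By (F3), $S$ spans $\R^d$. By (F1) there is $\eta>0$ such that $P_0=(1+\eta)B\conv(\pm S)$ contains no nonzero point of $B\Z^d$ other than those of $\pm BS$. Let $\varepsilon>0$ be small. To a piece $\gamma+\kappa u$ of $\varphi_z$ we assign the slab
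\[
|\ip{a}{x}|\le\ip{a}{Bz}-\varepsilon^2\gamma,\qquad
a=\begin{cases}a^z+\kappa b^z,& z\in\{\zeta^1,\dots,\zeta^r\},\\ a^z+\varepsilon\kappa b^z&\text{otherwise.}\end{cases}
\]
Let $P$ be the intersection of $P_0$ with all these slabs.

By (F4) the map $X\mapsto y(X)$ has a linear right inverse $J$. We use the coordinates $X=\varepsilon t+\varepsilon^2J(y)$, with $(t,y)$ in a fixed ball containing the finitely many regular points in its interior. For small $\varepsilon$, the point $(B+X)z$ lies outside $P_0$ if $z\in\Z^d\setminus(\pm S\cup\{0\})$. If $z\in S$, it lies in the interior of $P_0$ and, by (F2) and iii), in the interior of all slabs belonging to other vectors.

So $(B+X)\Z^d$ is admissible if and only if each $z\in S$ has a piece with $\ip{a}{Xz}+\varepsilon^2\gamma\ge0$. After division by $\varepsilon^2$ this inequality reads
\[
y_z+\gamma+\kappa\ell_j(y)\ge0\qquad\text{or}\qquad y_z+\gamma+\kappa\xi_z(t)+\varepsilon\kappa\ip{b^z}{J(y)z}\ge0,
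\]
according to the two cases. By (F3) we have $\tr(B^{-1}X)=\sum y_z(X)$, and thus
\[
\varepsilon^{-2}\log\frac{\det(B+X)}{\det B}=\tfrac12q(t)+\sum_{z\in S}y_z+O(\varepsilon),
\]
with a remainder that is analytic in $(\varepsilon,t,y)$. Hence minimizing the determinant is a small smooth perturbation of \eqref{model}, and every regular point yields a strict local minimum. Distinct matrices near $B$ generate distinct lattices.
\end{proof}

Since (F2) is an open condition, the two lemmas give

\begin{corollary}\label{cor}
Let a frame carry a triangular system of type $(k,r)$. Suppose that each $\ell_j\circ y$ is visible from $\zeta^j$, and that $T$ has $q$-orthonormal coordinates $t_1,\dots,t_k$ with $t_i$ visible from all $z\in G_i$. Then $\mu_d(n)=\Omega(n^{k+r})$.
\end{corollary}

\section{Polytopes with many locally critical lattices}

All our frames are perturbations of the cube with the lattice $\Z^d$. The set $S\subset\{0,\pm1\}^d$ contains $e^1,\dots,e^d$, and its members have distinct supports, which we use as indices. We prescribe vectors $c^z$, with $c^z=z$ for the unit vectors, and weights $w_z>0$ for the other $z$. For small $\lambda>0$ we put
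\[
C=\sum_{z\ne e^1,\dots,e^d}w_z\,z\,(c^z)^\intercal,\qquad B=(I+\lambda C)^{-1},
\]
and we let $a^z=z$ for the unit vectors and $a^z=\lambda w_zc^z$ otherwise. We write $Y_z=\ip{c^z}{Xz}$, which is a positive multiple of $y_z$.

Condition (F3) holds by definition. The space $T$ does not depend on $\lambda$, so (F4) need only be checked for $q_0(X)=-\tr(X^2)$. Condition (F2) holds for small $\lambda$ if all $z\in S$ and $z'\in\pm S\setminus\{z\}$ satisfy
\begin{equation}\label{tie}
\ip{c^z}{z'-z}\le0,\quad\text{and in case of equality}\quad\ip{c^z}{C(z'-z)}>0 .
\end{equation}
We call a case of equality a \emph{tie}. Finally, a nonzero integral point of $\conv(\pm S)$ is a convex combination of those $z\in\pm S$ that agree with it on its support. In particular (F1) holds if $\pm S\cup\{0\}$ is closed under replacing coordinates by $0$.

\begin{lemma}\label{lem:3}
$\mu_3(n)=\Omega(n^4)$.
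\end{lemma}
\begin{proof}
Let $S=\{0,1\}^3\setminus\{0\}$, let all weights be $1$, and let
\[
c^{12}=(1,3,0),\quad c^{13}=(3,0,1),\quad c^{23}=(0,3,1),\quad c^{123}=(1,1,1).
\]
Condition (F1) is clear. In a tie we have $z'\ge z$, and all entries of $C$ are positive, so \eqref{tie} holds. The space $T$ consists of the matrices
\[
X=\begin{pmatrix}0&-3\alpha&\beta\\ \alpha&0&\gamma\\-3\beta&-3\gamma&0\end{pmatrix},\qquad\alpha+\beta+\gamma=0 .
\]
It has dimension $9-7$, and $q_0=6(\alpha^2+\beta^2+\gamma^2)$. This gives (F4). Comparing the coefficients of the columns of $X$ we find
\begin{align*}
\ell_1&:=\ip{(-1,2,-1)}{Xz_{13}}=Y_{23}-Y_{123}-5Y_2-Y_1-Y_3+Y_{12},\\
\ell_2&:=\ip{(-3,-3,-2)}{Xz_{12}}=Y_{23}-3Y_{123}-3Y_2-3Y_1+Y_3+Y_{13}.
\end{align*}
Put $\zeta^1=z_{13}$, $\zeta^2=z_{12}$, $G_1=\{z_{23},z_{123},e^2\}$ and $G_2=\{e^1,e^3\}$. In the coordinates $Y$, condition \eqref{tri} holds with
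\[
p^1=(6,1,1),\quad s^1=(3,1,0),\qquad p^2=(1,3),\quad s^2=(0,1).
\]
On $T$ we have $Xz_{23}=(\beta-3\alpha,\gamma,-3\gamma)$ and $Xz_{123}=(\beta-3\alpha,-\beta,3\alpha)$. Each of these vectors, and each column of $X$, determines $X\in T$. So every form on $T$ is visible from every $z\in G_1\cup G_2$, and Corollary \ref{cor} applies with $k=r=2$.
\end{proof}

\begin{lemma}\label{lem:4}
$\mu_4(n)=\Omega(n^8)$.
\end{lemma}
\begin{proof}
Besides the unit vectors, $S$ contains the following eight vectors.
\[
\begin{array}{l|c||l|c}
z&w_z&z&w_z\\ \hline
z_{12}=(1,1,0,0)&1&z_{123}=(1,1,-1,0)&9\\
z_{23}=(0,1,1,0)&9&z_{234}=(0,1,1,1)&1\\
z_{14}=(1,0,0,1)&9&z_{134}=(1,0,1,1)&6\\
z_{13}=(1,0,-1,0)&1&z_{24}=(0,1,0,-1)&2
\end{array}
\]
We take $c^z=z$, except that $c^{13}=u:=(1,0,-1,1)$ and $c^{24}=v:=(0,1,1,-1)$.

\emph{The frame.} For (F1) only the points $e^1+e^3$, $e^2+e^4$, $e^2-e^3$, $e^3+e^4$ and their negatives have to be excluded. The vectors agreeing with them on their supports form the sets $\{z_{134}\}$, $\{z_{234}\}$, $\{z_{123}\}$ and $\{z_{134},z_{234}\}$, whose convex hulls do not contain them. Next,
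\[
C=\begin{pmatrix}26&10&-4&16\\10&22&3&-1\\-4&1&26&6\\15&-1&5&18\end{pmatrix}.
\]
The first inequality of \eqref{tie} is immediate, and these are all the ties.
\[
\begin{array}{l|l|l}
z&z'&\ip{c^z}{C(z'-z)}\\ \hline
e^1&z_{12},\ z_{13},\ z_{14},\ z_{123},\ z_{134}&10,\ 4,\ 16,\ 14,\ 12\\
e^2&z_{12},\ z_{23},\ z_{24},\ z_{123},\ z_{234}&10,\ 3,\ 1,\ 7,\ 2\\
e^3&-z_{13},\ z_{23},\ -z_{123},\ z_{134},\ z_{234}&4,\ 1,\ 3,\ 2,\ 7\\
e^4&z_{14},\ -z_{24},\ z_{134},\ z_{234}&15,\ 1,\ 20,\ 4\\
z_{12}&z_{123}&1\\
z_{23}&z_{234}&5\\
z_{14}&z_{134}&1\\
z_{13}&z_{14},\ z_{123}&3,\ 8\\
z_{24}&z_{23}&11
\end{array}
\]
The ten equations $Y_z=0$ with $c^z=z$ say that $X$ is antisymmetric. The other two then say $X_{41}=X_{43}$ and $X_{32}=X_{34}$. So $T$ consists of the matrices
\begin{equation}\label{T4}
\begin{pmatrix}0&\beta&\gamma&\alpha\\-\beta&0&-\alpha&\delta\\-\gamma&\alpha&0&\alpha\\-\alpha&-\delta&-\alpha&0\end{pmatrix}.
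\end{equation}
It has dimension $16-12$, and (F4) follows.

\emph{The triangular system.} Write $[x]=\ip{x}{Xx}$ and $(x|x')=\ip{x}{Xx'}+\ip{x'}{Xx}$. We have $u=z_{14}-e^3=z_{13}+e^4$ and $v=z_{23}-e^4=z_{24}+e^3$. The parallelogram law gives
\begin{align*}
\ell_3&:=\ip{v}{Xe^3}=[v]-Y_{24}=2Y_{23}-Y_{234}+2Y_4-Y_{24},\\
\ell_4&:=\ip{u}{Xe^4}=[u]-Y_{13}=2Y_{14}-Y_{134}+2Y_3-Y_{13}.
\end{align*}
Put $\ell_1=\ip{e^4}{Xz_{13}}$ and $\ell_2=\ip{e^3}{Xz_{24}}$, and calculate modulo the eight forms $Y_z$ occurring in $\ell_3$ and $\ell_4$. Then $[u]$, $[v]$, $(u|e^3)$ and $(v|e^4)$ vanish, while $(u|e^4)\equiv\ell_1$ and $(v|e^3)\equiv\ell_2$. From
\[
z_{12}=u+v,\quad z_{123}=u+v-e^3,\quad e^1=u+e^3-e^4,\quad e^2=v-e^3+e^4
\]
we obtain
\[
\ell_2\equiv Y_{12}-Y_{123},\qquad\ell_1\equiv Y_2-Y_1+\ell_2 .
\]
So we have a triangular system with $(\zeta^1,\dots,\zeta^4)=(z_{13},z_{24},e^3,e^4)$ and
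\[
G_1=\{e^1,e^2\},\ \ G_2=\{z_{12},z_{123}\},\ \ G_3=\{z_{23},z_{234}\},\ \ G_4=\{z_{14},z_{134}\}.
\]

\emph{The coordinates.} For $z\in G_i$ the kernel of $X\mapsto Xz$ on $T$ is a line $\R n_z$. In the coordinates $(\alpha,\beta,\gamma,\delta)$ of \eqref{T4},
\begin{gather*}
n_1=(0,0,0,1),\quad n_2=(0,0,1,0),\quad n_{12}=(1,0,1,-1),\quad n_{123}=(1,1,1,0),\\
n_{23}=n_{234}=(0,1,-1,0),\qquad n_{14}=n_{134}=(0,1,0,1).
\end{gather*}
The form $q(f,\cdot)$ is visible from $z$ if and only if $f$ is $q$-orthogonal to $n_z$. So we need a $q$-orthonormal basis $f^1,\dots,f^4$ with $f^i\perp n_z$ for $z\in G_i$. Here
\[
q(X,X')=-\tr(XX')-\lambda\tr\big(C(XX'+X'X)\big)+O(\lambda^2).
\]
Let $b=(0,1,0,0)$, so that $n_{14}=b+n_1$ and $n_{23}=b-n_2$. Up to $O(\lambda^2)$,
\[
q(b,n_1)=-\lambda(C_{14}+C_{41}),\quad q(b,n_2)=\lambda(C_{23}+C_{32}),\quad q(n_1,n_2)=0 .
\]
Therefore $q(n_{14},n_{23})=q(b)-35\lambda+O(\lambda^2)$.

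Let $f$ run through the unit vectors orthogonal to $n_1$ and $n_2$. Then the product $q(f,n_{14})\,q(f,n_{23})=q(f,b)^2$ takes all values from $0$ to $q(b)-O(\lambda^2)$. For small $\lambda>0$ we can therefore choose such a vector $f^1$ with
\[
q(f^1,n_{14})\,q(f^1,n_{23})=q(n_{14},n_{23}).
\]
Let $f^2$ be a unit vector orthogonal to $f^1$, $n_{12}$ and $n_{123}$. It is then orthogonal to $n_{14}=n_{123}-n_{12}$. Let $f^3$ be the normalization of $n_{14}-q(f^1,n_{14})f^1$, which is nonzero since $q(n_{14},n_1)\neq0$. It is orthogonal to $f^1$, $f^2$ and $n_{23}$. The last basis vector $f^4$ is orthogonal to $f^1$ and $f^3$, hence to $n_{14}$. Now Corollary \ref{cor} applies with $k=r=4$.
\end{proof}

\begin{lemma}\label{lem:5}
$\mu_d(n)=\Omega(n^{\ex})$ for $d\ge5$.
\end{lemma}
\begin{proof}
We use $m=\lfloor d/2\rfloor$ quadruples $(x,i,j,h)$ of indices, namely
\begin{align*}
&(4,1,5,2),\ (1,2,3,4)&&\text{if }d=5,\\
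&(2s+2,\,2s-1,\,2s,\,2s+1)\bmod 2m,\quad1\le s\le m,&&\text{if }d\ge6,
\end{align*}
with residues in $\{1,\dots,2m\}$. The $4m$ unordered pairs $xi$, $xj$, $ij$, $hj$ are distinct. No pair $hi$ is among them, except that for $d=5$ the pair $hi$ of the first quadruple is the pair $xi$ of the second.

Let $g\ge1$. Put $g_v=g$ if $v$ is the entry $j$ of some quadruple, and $g_v=1$ otherwise. In each quadruple we then have $g_i=g_h=1$. Let $D={\rm diag}(g_1,\dots,g_d)$ and $M=DX$.

The set $S$ consists of the unit vectors, the $m$ vectors $z_{ijh}=e^i+e^j+e^h$, and one vector for each pair of indices. This vector is $z_{xj}=e^x-e^j$ for the pairs $xj$, and $z_{uv}=e^u+e^v$ for all other pairs. All weights are $1$. For the non-unit vectors we put $c^z=Dz$, except that $c^{ij}=D(z_{ij}+\frac12e^x)$ in each quadruple.

\emph{The frame.} Condition (F1) is clear. For $u\ne v$ we have $-g_v\le C_{uv}\le-g_v/2$ if $uv$ is a pair $xj$, and $C_{uv}\ge g_v$ otherwise. If $z$ is not one of the $z_{ij}$, then in a tie $z'$ agrees with $z$ on the support of $z$, and \eqref{tie} follows from these signs.

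For $z=z_{ij}$ consider more generally $c=D(z_{ij}+\theta e^x)$ with $\frac14\le\theta\le\frac34$. The inequality $\ip{c}{z'}\ge\ip{c}{z}=1+g$ forces $z'_j=1$, hence $z'_x\le0$, and hence $z'\in\{z,z_{ijh}\}$. Moreover $\ip{c}{Ce^h}\ge1+g-\theta g_x>0$. This proves (F2).

Directly from the definitions,
\begin{equation}\label{ident}
\begin{split}
Y_{ij}+Y_{hi}+Y_{hj}-Y_{ijh}&=\tfrac12(M_{xi}+M_{xj})+M_{ii}+M_{jj}+M_{hh},\\
Y_{xi}-Y_{xj}&=(M_{xi}+M_{xj})+(M_{ix}+M_{jx})+M_{ii}-M_{jj}.
\end{split}
\end{equation}
It follows that $X\in T$ if and only if $M$ is antisymmetric and $M_{xi}+M_{xj}=0$ for each quadruple. So $k=\binom d2-m=d^2-|S|$, and on $T$
\[
q_0=2\sum_{u<v}M_{uv}^2/(g_ug_v).
\]
This gives (F4). Suitable multiples $t_{uv}$ of the $M_{uv}$, with the pairs $xj$ omitted, are $q_0$-orthonormal coordinates.

\emph{The groups.} We assign a group to each coordinate. The last column of the table is an entry of $Mz$ for every $z$ in the group and $X\in T$, so it is visible from these $z$.
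\[
\begin{array}{l|l|l}
\text{coordinate}&\text{group}&\text{visible form}\\ \hline
t_{xi}&\{z_{xi},z_{xj}\}&M_{xi}\\
t_{ij}&\{z_{hj},z_{ijh}\}&M_{ij}+M_{ih}\\
t_{hj}&\{e^j\}\text{ if }d=5,\quad\{e^h\}\text{ if }d\ge6&\pm M_{hj}\\
\text{any other }t_{uv}&\{z_{uv}\}&M_{uv}
\end{array}
\]
The groups are disjoint. Let $\xi_z$ be the visible form, scaled so that the coordinate of the group has coefficient $1$. Then $\xi_z$ equals this coordinate, except in the second row, where $\xi_z=t_{ij}+O(g^{-1/2})\,t_{hi}$.

The vectors $\zeta$ are the $r=2m$ vectors $e^x$ and $z_{ij}$. For odd $d$ one unit vector remains; it forms $G_0$, with $\xi_z=0$. We take $b^z=\lambda Dz_{ij}$ for $z=e^x$ and $b^z=\lambda De^x$ for $z=z_{ij}$. By \eqref{ident} the corresponding forms are
\begin{equation}\label{ells}
\begin{split}
\ell&=\lambda(M_{ix}+M_{jx})=y_{xi}-y_{xj}-\ell'+O(\lambda),\\
\ell'&=\lambda(M_{xi}+M_{xj})=2(y_{hj}-y_{ijh}+y_{hi}+y_{ij})+O(\lambda).
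\end{split}
\end{equation}
Here $O(\lambda)$ denotes forms in $y$ whose coefficients are $O(\lambda)$ for fixed $g$. Drop these terms. Take the quadruples in the given order, with $\ell$ before $\ell'$, and attach to $\ell,\ell'$ the groups of $t_{xi},t_{ij}$. The result is a triangular system of type $(k,r)$ which depends neither on $g$ nor on $\lambda$.

\emph{Choice of the parameters.} Given $N$, apply Lemma \ref{lem:model} to this system, with slopes $|\kappa|\le\frac14$ for the vectors $\zeta$. Then choose $g$ large and afterwards $\lambda$ small. The $N^{k+r}$ regular points persist for the true forms $q$, $\xi_z$ and \eqref{ells}.

It remains to check condition iii) of Lemma \ref{lem:transfer}. For $z_{ij}$ this was done above, with $\theta=\frac12+\kappa$. For $e^x$ only the ties $z'$ matter, and for them
\[
\ip{e^x+\kappa\lambda Dz_{ij}}{B(z'-e^x)}\le\lambda\sum_{v\ne x}|z'_v|\,g_v\big(|\kappa|-\tfrac12\big)+O(\lambda^2)<0 .
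\]
So Lemma \ref{lem:transfer} applies, and $k+r=\binom d2+\lfloor d/2\rfloor=\ex$.
\end{proof}

\begin{theorem}\label{thm:count}
For every $d\ge3$, the maximal number of isolated locally densest lattice packings of a centrally symmetric $d$-polytope with at most $n$ facets is $\Theta(n^{\ex})$.
\end{theorem}
\begin{proof}
Theorem \ref{thm:alg} gives the upper bound, and Lemmas \ref{lem:3}--\ref{lem:5} give the lower bound.
\end{proof}

\noindent\textbf{Remark.} The lattices of Lemma \ref{lem:3} belong to {\rm Minkowski}'s case of seven contact pairs, and each has its own selection of seven facets. So for general polytopes, no refinement of the tests in \cite{BH} that retains all local optima can leave $o(n^4)$ selections.

\section{Complexity of the critical determinant}

The Exponential Time Hypothesis (ETH) states that for some $c_0>0$ there is no algorithm deciding 3-SAT with $N$ variables in time $O(2^{c_0N})$. By the sparsification lemma \cite{IPZ} and the linear size reduction of \cite{GJS}, it implies the same statement, with another constant, for 3-colourability of graphs with $N$ vertices and maximal degree $4$.

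To control the global optimum we start from a space filler. Let
\[
E=\{(x_0,\dots,x_d):\textstyle\sum x_i=0\},\qquad A_d=E\cap\Z^{d+1},
\]
and let $V=\{x\in E:x_i-x_j\le1\text{ for all }i,j\}$ be the Voronoi cell of $A_d$. For completeness we prove the following simple fact.

\begin{lemma}\label{lem:unique}
$A_d$ is the only critical lattice of $2V$.
\end{lemma}
\begin{proof}
A critical lattice $\Lambda$ gives a tiling $V+\Lambda$. The facet $F_{ij}$ of $V$ in $x_i-x_j=1$ equals $F_{ji}+e^i-e^j$. It is adjacent only to facets $F_{ik}$ and $F_{kj}$, so all dihedral angles of $V$ are $120^\circ$.

For some $t\in\Lambda$ the facet $F_{ji}+t$ overlaps $F_{ij}$. If they were different, $\relint F_{ij}$ would contain an open piece of a $(d-2)$-face of $V+t$. At a generic point of this piece, the angles of the tiles are $120^\circ$ or $180^\circ$ and add up to $360^\circ$. This is impossible, as $V$ and $V+t$ together contribute $300^\circ$. So $t=e^i-e^j$. Hence $A_d\subset\Lambda$, and the determinants are equal.
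\end{proof}

A \emph{circulation} is an antisymmetric $(d+1)\times(d+1)$ matrix with zero row sums. Let nonempty lists $L_{ij}\subset\Z\cap[-K,K]$, $0\le i<j\le d$, be given, where $K\geq1$ is an integer. Put $\varepsilon=\gamma K^{-3}$ and define $P\subset E$ by
\begin{align}
|x_i-x_j-(d+1)\varepsilon l\,(x_i+x_j)|&\le2+(d+1)\varepsilon^2l^2&&(i<j,\ l\in L_{ij}),\label{P1}\\
x_i+x_j-x_{i'}-x_{j'}&\le4-\eta&&(i,j,i',j'\text{ distinct}).\label{P2}
\end{align}

\begin{lemma}\label{lem:red}
There are rational $\eta,\gamma>0$, depending only on $d$, such that $\Delta(P)\le(1+\frac{\varepsilon^2}{2d})\det A_d$ if and only if there is a circulation $(l_{ij})$ with $l_{ij}\in L_{ij}$ for all $i<j$.
\end{lemma}
\begin{proof}
We choose small constants $\delta$, $\eta$, $\gamma$ in this order. Put $\rho=\varepsilon K$, so that $\varepsilon\le\rho\le\gamma$ and $\rho^3=\gamma\varepsilon^2$.

Write an endomorphism of $E$ as a matrix $X=Y+W$ with zero row and column sums, where $Y$ is symmetric and $W$ is a circulation. The numbers $y_{ij}=(Y_{ii}+Y_{jj}-2Y_{ij})/(d+1)$, $i<j$, are linear coordinates for $Y$, and their sum is $\tr X$. With the Frobenius norm $|\cdot|$,
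\begin{equation}\label{logdet}
\log\det(I+X)=\sum_{i<j}\big(y_{ij}+W_{ij}^2\big)-\tfrac12|Y|^2+O(|X|^3).
\end{equation}
For $|X|\le\delta$, the point $(I+X)(e^i-e^j)$ strictly satisfies all inequalities of $P$ not belonging to $L_{ij}$. So it is outside $\inte P$ if and only if, for some $l_{ij}\in L_{ij}$,
\begin{equation}\label{root}
y_{ij}\ge\varepsilon^2l_{ij}^2-2\varepsilon l_{ij}W_{ij}+\varepsilon l_{ij}(Y_{ii}-Y_{jj}).
\end{equation}

Suppose that a circulation $(l_{ij})$ as required exists. Put $W=\varepsilon(l_{ij})$ and solve \eqref{root} with equality. This linear system for $Y$ is an $O(\rho)$-perturbation of a regular one, and so $Y=O(\rho^2)$. For $\varepsilon=0$, the only nonzero points of $A_d$ satisfying \eqref{P1} and \eqref{P2} are the $e^i-e^j$. Hence $(I+X)A_d$ is admissible if $\gamma$ is small. By \eqref{logdet} we have $\log\det(I+X)=O(\rho^3)=O(\gamma\varepsilon^2)$, which gives the bound on $\Delta(P)$.

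Conversely, assume this bound, and let $\Lambda$ be critical for $P$. For small $\gamma$ we have $2(1-\eta)V\subset P$ and $\det\Lambda\le(1+\eta)\det A_d$. By Mahler's selection theorem and Lemma \ref{lem:unique}, for small $\eta$ this forces $\Lambda=(I+X)A_d$ with $|X|\le\delta$. Choose $l_{ij}$ as in \eqref{root}.

Then $y_{ij}\ge-O(\rho|X|)$, so $\sum y_{ij}\ge\sum|y_{ij}|-O(\rho|X|)$. For small $\delta$, \eqref{logdet} yields
\[
\rho^2\ge\log\det(I+X)\ge c_1\big(|Y|+|W|^2\big)-O(\rho|X|)
\]
with $c_1=c_1(d)>0$. Hence $W=O(\rho)$ and $Y=O(\rho^2)$. Inserting \eqref{root} in \eqref{logdet} we now get
\[
\frac{\varepsilon^2}{2d}\ge\sum_{i<j}(W_{ij}-\varepsilon l_{ij})^2-O(\gamma\varepsilon^2).
\]
If the antisymmetric integral matrix $(l_{ij})$ had a nonzero row sum, the $d$ entries of that row would contribute at least $\varepsilon^2/d$ to the sum. For small $\gamma$ this is impossible.
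\end{proof}

The last step stores many constraints in the digits of a few integers, as in the lower bound for $k$-SUM of P\u{a}tra\c{s}cu and Williams \cite{PW}.

\begin{theorem}\label{thm:eth}
Assume ETH. Then there are absolute constants $c>0$ and $d_0$ with the following property. For no fixed $d\ge d_0$ can $\Delta(P)\le\tau$ be decided in time $O({\cal L}^{cd^2})$, where $P$ is given by rational inequalities, $\tau$ is rational, and $\cal L$ is the binary length of the input.
\end{theorem}
\begin{proof}
Let a graph with $N$ vertices and maximal degree $4$ be given, and number its at most $2N$ edges. Split its vertices greedily into five independent classes. Put $g=\lfloor(d+1)/10\rfloor$, which is at least $d/20$ for $d\ge9$. Fix disjoint $g$-sets $I_1,\dots,I_5,J_1,\dots,J_5\subset\{0,\dots,d\}$.

To each vertex $v$ of class $s$ assign a pair $(i_v,j_v)\in I_s\times J_s$. An edge $e=uv$ then defines a directed $4$-cycle $i_u\to j_u\to i_v\to j_v\to i_u$, and thereby a circulation $W^e$ with entries $0,\pm1$. The \emph{load} of $\{i,j\}$ is the number of edges $e$ with $W^e_{ij}\ne0$.

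For a random assignment each load has mean at most $2N/g^2$. Its variance is $O(N)$, since disjoint edges have independent cycles. Apply the method of conditional expectations to the sum of the squared deviations. In polynomial time it gives an assignment with all loads at most $2N/g^2+O(\sqrt N)$.

Encode the six proper 3-colourings of an edge $e$ by a digit $\delta_e\in\{0,\dots,5\}$. Let $L_{ij}$ consist of the numbers $\sum_e6^e\delta_eW^e_{ij}$ whose digits satisfy the following rule: if $\{i_v,j_v\}=\{i,j\}$, then all edges at $v$ give $v$ the same colour. The lists are nonempty, because such vertices $v$ are not adjacent to each other.

A 3-colouring of the graph gives the circulation $\sum_e6^e\delta_eW^e$, whose entries are in the lists. Conversely, let a circulation with entries in the lists be given. Its $i$-th row sum has the form $\sum_e6^e(\delta_e-\delta'_e)$, where $\delta_e,\delta'_e$ are the digits used on the two arcs of the cycle of $e$ at $i$. As the sum vanishes and $|\delta_e-\delta_e'|\le5$, all differences vanish. So each edge has the same digit on its whole cycle, and the digits define a 3-colouring.

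By Lemma \ref{lem:red}, 3-colourability is thus equivalent to an inequality $\Delta(P)\le\tau$, which is rational in the coordinates of a basis of $A_d$. The length of the instance and the time to write it down are at most $6^{800N/d^2+o(N)}$. An algorithm as in the statement would decide 3-colourability in time
\[
6^{800N\max\{c,\,d^{-2}\}+o(N)} .
\]
For small $c$ and large $d_0$ this contradicts ETH.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AZ} N. Amenta and G. M. Ziegler, Deformed products and maximal shadows of polytopes, Contemp. Math. 223 (1999), 57--90.
\bibitem{Ar} B. Aronov, S. W. Bae, S. Cabello, O. Cheong, D. Eppstein, C. Knauer and R. Seidel, Better late than never: the complexity of arrangements of polyhedra, arXiv:2506.03960.
\bibitem{BPR} S. Basu, R. Pollack and M.-F. Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.
\bibitem{BH} U. Betke and M. Henk, Densest lattice packings of 3-polytopes, Comput. Geom. 16 (2000), 157--186.
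\bibitem{Ca} J. W. S. Cassels, \emph{An Introduction to the Geometry of Numbers}, Springer, 1959.
\bibitem{Ch} B. Chazelle, An optimal convex hull algorithm in any fixed dimension, Discrete Comput. Geom. 10 (1993), 377--409.
\bibitem{DV} M. Dostert and F. Vallentin, New dense superball packings in three dimensions, arXiv:1806.10878.
\bibitem{GJS} M. R. Garey, D. S. Johnson and L. Stockmeyer, Some simplified NP-complete graph problems, Theoret. Comput. Sci. 1 (1976), 237--267.
\bibitem{Gr} P. M. Gruber, Lattice packing and covering of convex bodies, Proc. Steklov Inst. Math. 275 (2011), 229--238.
\bibitem{IPZ} R. Impagliazzo, R. Paturi and F. Zane, Which problems have strongly exponential complexity?, J. Comput. System Sci. 63 (2001), 512--530.
\bibitem{McM} P. McMullen, The maximum numbers of faces of a convex polytope, Mathematika 17 (1970), 179--184.
\bibitem{Me} N. Megiddo, Linear programming in linear time when the dimension is fixed, J. ACM 31 (1984), 114--127.
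\bibitem{Min} H. Minkowski, Dichteste gitterf\"ormige Lagerung kongruenter K\"orper, Nachr. Ges. Wiss. G\"ottingen (1904), 311--355.
\bibitem{MS} D. M. Mount and R. Silverman, Packing and covering the plane with translates of a convex polygon, J. Algorithms 11 (1990), 564--580.
\bibitem{PW} M. P\u{a}tra\c{s}cu and R. Williams, On the possibility of faster SAT algorithms, Proc. SODA 2010, 1065--1075.
\bibitem{SV} A. Sch\"urmann and F. Vallentin, Computational approaches to lattice packing and covering problems, arXiv:math/0403272.
\bibitem{Se} R. Seidel, Convex hull computations, in: \emph{Handbook of Discrete and Computational Geometry}, CRC Press, 1997.
\bibitem{WXZ} S. Wang, Y. Xiang and Y. Zhang, On the (free) lattice crosspolytope problem in dimension 6, arXiv:2612.28385.
\end{thebibliography}

\end{document}
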